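\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathop{}\!\mathrm{d}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Li}{\operatorname{Li}_2}

\title{Calabi's K\"ahler--Einstein tubes have no projectively induced
multiple in dimension at least ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
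  We consider Calabi's complete K\"ahler--Einstein metric on the tube over a
  ball in $\mathbb R^n$. For every $n \geq 10$ we prove that no positive
  multiple of this metric is induced from a projective Hilbert space, not even
  locally. This answers a question of Caib\u{a}r, Loi and Mossa in all
  dimensions in which it was posed. The obstruction is a complex singularity of
  the polarized K\"ahler potential, which we detect by comparison with the
  incomplete gamma function.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

A K\"ahler metric is called \emph{projectively induced} if it is the pull-back
of the Fubini--Study metric under a holomorphic map into $\mathbb{CP}^N$, where
$N = \infty$ is allowed. The local theory goes back to Calabi
\cite{calabi:1953}, and \cite{loi.zedda:2018} gives a modern account. The notion
is also basic in quantization. If $\varphi$ is a real-analytic potential, then
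Berezin's calculus of Wick symbols \cite{berezin, cgr} asks that the
polarization $\E^{c\varphi(z,\overline w)}$ be a reproducing kernel, with $1/c$
in the role of Planck's constant. In that case $c$ times the metric is
projectively induced. On a flag manifold this kernel encodes the Shapovalov
form, whose inverse yields the star product of Wick type
\cite{alekseev.lachowska}.

For Einstein metrics the cases $N < \infty$ and $N = \infty$ behave differently.
A compact K\"ahler--Einstein submanifold of a finite dimensional projective
space has positive Einstein constant \cite{hulin} and is conjectured to be
homogeneous. This has been proved for surfaces \cite{caibar.loi} and for
threefolds \cite{lee}. In contrast, Loi and Zedda found complete inhomogeneous
K\"ahler--Einstein submanifolds of $\mathbb{CP}^\infty$ \cite{loi.zedda:2011}.
One would therefore like to know which complete K\"ahler--Einstein metrics of
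negative scalar curvature have a projectively induced multiple.

The classical inhomogeneous examples are Calabi's metrics $g_n$ on the tube
$\Omega_n \subseteq \mathbb C^n$ over a Euclidean ball \cite{calabi:1975}. Their
immersions into complex space forms are studied by Caib\u{a}r, Loi and Mossa in
\cite{clm}. These authors consider the set $S_n$ of all $c > 0$ for which $cg_n$
is projectively induced on some non-empty open subset of $\Omega_n$. They leave
open whether $S_n$ is non-empty for any given $n \geq 10$, see
\cite[Section 9]{clm}. Our first result settles this question.

\begin{maintheorem}\label{main:i}
  Let $n \geq 10$ and $c > 0$. Then no non-empty open subset of
  $(\Omega_n, cg_n)$ admits a holomorphic isometric immersion into
  $\mathbb{CP}^N$ with $N \leq \infty$. In other words, $S_n = \emptyset$.
\end{maintheorem}

The usual test for such immersions is the positivity of the matrix of Taylor
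coefficients of $\E^{c\varphi}$ in Calabi's criterion. Here all values of $c$
have to be excluded, and we use an obstruction which does not depend on $c$. The
metric $g_n$ has a potential $f(|z + \overline z|)$, where $f$ solves an
ordinary differential equation on an interval $(-R,R)$. An immersion would
continue $\E^{cf}$ to the strip over this interval, and the Einstein equation
then continues $f$ itself. Main Theorem~\ref{main:i} thus follows from a
statement about the differential equation.

\begin{maintheorem}\label{main:ii}
  Let $n \geq 10$ and let $f \colon (-R,R) \to \mathbb R$ be the maximal even
  solution of
  \[
    (f'/r)^{n-1} f'' = \E^f, \qquad f(0) = 0, \quad f''(0) = 1 .
  \]
  Then $f$ has no holomorphic extension to the strip $|\RE r| < R$.
\end{maintheorem}

The idea of the proof is as follows. Far out along the imaginary axis $f$ is
almost linear, so that $(f')^n$ is close to an incomplete gamma function. This
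function has complex zeros, whereas the equation forbids zeros of $f'$ away from
the origin. We follow a curve of constant phase from infinity to such a zero and
show that it never leaves the strip. The estimates are uniform for $n \geq 12$.
For $n = 11$ and $n = 10$ we need in addition one value of a truncated
exponential series each, and we display these values so that they can be checked
with a calculator. Nothing is claimed for $n \leq 9$, for which we refer to
\cite{clm}.

The continuation of the kernel rests on Calabi's extension theorem. The
polarized Einstein equation is a known tool in the compact case, see
e.g.~\cite{lee}. Complex zeros of truncated exponential series have been studied
since Szeg\H{o} \cite{szego}, and we use the standard method of steepest descent
for them.

The paper has four more sections. Section~\ref{sec:preliminaries} describes the
tubes, reduces the first main theorem to the second one and collects what we
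need about the incomplete gamma function. In Section~\ref{sec:axis} we estimate
the constants that govern $f$ on the real and the imaginary axis. The curve is
constructed in Section~\ref{sec:curve}, and Section~\ref{sec:proofs} completes
the proofs.

\subsubsection*{Notation}
We write $m = n-1$. The logarithm and the argument of a number with positive
real part are the principal ones. The dilogarithm is
$\Li(t) = -\int_0^t \log(1-t') \D t'/t'$. It is increasing on $[0,1]$, with
$\Li(1) = \pi^2/6$ and $\int_0^1 \Li(t) \D t = \pi^2/6 - 1$.

\section{Preliminaries}
\label{sec:preliminaries}

In this section we recall Calabi's metrics and his extension theorem, and we
prove an elementary lemma on the comparison function.

\subsection{Calabi's tubes}

Let $n \geq 2$. By \cite{calabi:1975} the equation
\begin{equation}\label{eq:ode}
  (f')^{m} f'' = r^{m} \E^f
\end{equation}
has an even real-analytic solution with $f(0) = 0$ and $f''(0) = 1$. Its maximal
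interval of existence $(-R,R)$ is bounded, and $f$ and $f'$ tend to infinity as
$r \to R$. Inserting a power series gives
\begin{equation}\label{eq:taylor}
  f'(r) = r + \frac{r^3}{2n+4} + O(r^5) .
\end{equation}
On the tube $\Omega_n = \{ z \in \mathbb C^n \mid |z + \overline z| < R \}$ the
function $\varphi(z) = f(|z + \overline z|)$ satisfies
$\det(\varphi_{i \overline j}) = \E^\varphi$. It is the potential of a complete
K\"ahler--Einstein metric $g_n$. Other normalizations only rescale the
coordinates and the metric, which does not affect our statements.

\subsection{Immersions and the polarized potential}

We normalize the Fubini--Study metric to have the potential $\log \|Z\|^2$. The
following is the only result on immersions that we use, see \cite{calabi:1953}
and also \cite{loi.zedda:2018}.

\begin{theorem}[Calabi]\label{theo:calabi}
  Let $M$ be a connected and simply connected complex manifold with a
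  real-analytic K\"ahler metric, and let $N \leq \infty$. If a non-empty open
  subset of $M$ admits a holomorphic isometric immersion into $\mathbb{CP}^N$,
  then so does $M$.
\end{theorem}

\begin{proposition}\label{prop:reduction}
  Let $c > 0$ and $\Sigma = \{ r \in \mathbb C \mid |\RE r| < R \}$.
  \begin{enumerate}
  \item[i.)] If $c \in S_n$, then $\E^{cf}$ extends holomorphically to $\Sigma$.
  \item[ii.)] If $\E^{cf}$ extends holomorphically to $\Sigma$, then so does $f$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $c \in S_n$. By Theorem~\ref{theo:calabi} there is an immersion of all of
  $\Omega_n$. As $\Omega_n$ is convex, it lifts to a holomorphic map
  $\Phi \colon \Omega_n \to \ell^2 \setminus \{0\}$, and the pluriharmonic
  function $\log\|\Phi\|^2 - c\varphi$ is twice the real part of a holomorphic
  function. Dividing $\Phi$ by its exponential we obtain
  $\|\Phi\|^2 = \E^{c\varphi}$. With the inner product linear in the first
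  argument and $e_1 = (1,0,\dots,0)$, the function
  \[
    K(r) = \big\langle \Phi(r e_1/2), \Phi(\overline r e_1/2) \big\rangle
  \]
  is holomorphic on $\Sigma$ and equals $\E^{cf}$ on $(-R,R)$.

  For the second part let $K$ be the extension of $\E^{cf}$. The meromorphic
  function $h = K'/(cK)$ extends $f'$. The logarithmic derivative of
  \eqref{eq:ode} shows that
  \[
    m \frac{h'}{h} + \frac{h''}{h'} = \frac m r + h
  \]
  on $\Sigma$. A zero of $K$ is different from $0$ and is a simple pole of $h$
  with positive residue. But the left hand side has residue $-m-2$ at a simple
  pole of $h$. So $K$ has no zeros, and a primitive of $h$ extends $f$.
\end{proof}

\subsection{The incomplete gamma function}

Repeated integration by parts gives
\begin{equation}\label{eq:S}
  \int_z^{+\infty} \zeta^m \E^{-\zeta} \D\zeta = z^m \E^{-z} S(z)
  \qquad\text{with}\qquad
  S(z) = \sum_{k=0}^m \frac{m!}{(m-k)!} \, z^{-k} .
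\end{equation}
We need this function on the region
\[
  \mathcal R = \{ z \in \mathbb C \mid \RE z > 0 \text{ and }
  \IM z > m \arg z > 0 \} .
\]

\begin{lemma}\label{lemma:S}
  For $z \in \mathcal R$ we have $\RE S(z) > 0$ and $\IM S(z) < 0$. If in
  addition $\RE z \geq m$, then $\RE S(z) \geq 1$.
\end{lemma}

\begin{proof}
  Put $\kappa = \IM z - m \arg z > 0$ and integrate in \eqref{eq:S} along the
  curve $\zeta = (m\vartheta + \kappa)(\cot\vartheta + \I)$, where $\vartheta$
  decreases from $\arg z$ to $0$. On this curve
  $\sigma = \zeta^m \E^{-\zeta}/(z^m \E^{-z})$ is positive, and
  $\D\sigma = -\sigma (1 - m/\zeta) \D\zeta$ does not vanish. Hence $\sigma$
  decreases from $1$ to $0$, and
  \[
    S(z) = \int_0^1 \frac{\D\sigma}{1 - m/\zeta} .
  \]
  We have $\IM(m/\zeta) < 0$ and
  $\RE(m/\zeta) = m \sin\vartheta\cos\vartheta/(m\vartheta + \kappa) < 1$. So
  the integrand lies in the open fourth quadrant, which proves the first claim.
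  It also follows that $\RE\zeta$ increases as $\sigma$ decreases. If
  $\RE z \geq m$, the integrand $1 + m/(\zeta - m)$ therefore has real part at
  least $1$.
\end{proof}

By the lemma we can define a holomorphic function on $\mathcal R$ by
\begin{equation}\label{eq:F0}
  F_0(z) = m \log z - z + \log S(z) - \log m! .
\end{equation}
It is a logarithm of the integral \eqref{eq:S} divided by $m!$, and so
$F_0' = -1/S$. Every horizontal line in the upper half plane meets $\mathcal R$
in a half line, and we obtain the following.

\begin{corollary}\label{cor:monotone}
  Along each horizontal half line in $\mathcal R$, both $\RE F_0$ and $\IM F_0$
  are decreasing functions of $\RE z$.
\end{corollary}

\section{The potential on the two axes}
\label{sec:axis}

From now on $n \geq 10$. Aiming at a contradiction, we \emph{assume that $f$
extends holomorphically to $\Sigma$}.

\subsection{Normalization}

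The function $u(\rho) = -f(\I\rho)$ is holomorphic for $|\IM\rho| < R$, is real
on the real axis and satisfies
\begin{equation}\label{eq:u}
  \big((u')^n\big)' = n \rho^m \E^{-u} .
\end{equation}
Thus $u'$ is positive and increasing on $(0,\infty)$, and $u$ grows at least
linearly there. By \eqref{eq:u} the derivative $u'$ converges exponentially fast
to a finite limit. So the constants
\[
  \Lambda = \lim_{\rho \to +\infty} u'(\rho)
  \qquad\text{and}\qquad
  A = \lim_{\rho \to +\infty} \big( \Lambda\rho - u(\rho) \big)
    = \lim_{\rho \to +\infty} \big( \rho u'(\rho) - u(\rho) \big)
\]
exist. On the strip $|\IM z| < R\Lambda$ we define the holomorphic functions
\[
  \lambda(z) = \frac{u'(z/\Lambda)}{\Lambda}, \qquad
  \varepsilon(z) = u(z/\Lambda) - z + A, \qquad
  T = 1 - \lambda^n, \qquad
  \tau = -T' .
\]
With $\gamma = n! \, \E^A \Lambda^{-2n}$, equation \eqref{eq:u} becomes
\begin{equation}\label{eq:tau}
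  \tau = n\lambda^m\lambda' = \frac{\gamma}{m!} \, z^m \E^{-z-\varepsilon},
  \qquad
  \varepsilon' = \lambda - 1,
  \qquad
  \tau' = \Big( \frac m z - \lambda \Big) \tau .
\end{equation}
In particular, \emph{$\tau$ and $\lambda$ have no zeros except at $z = 0$}. On
the positive real axis $\varepsilon$ decreases to $0$, and the integral of
$\tau$ over this axis is $1$. Consequently
\begin{equation}\label{eq:gamma}
  \gamma > 1 .
\end{equation}

\subsection{Lower bounds for the constants}

We have to know that the strip $|\IM z| < R\Lambda$ is wide enough. For this we
treat both axes at once. For $r \in (0,R)$ put $W = -rf'$ and $q = rf''/f'$, and
for $\rho > 0$ put $W = \rho u'$ and $q = \rho u''/u'$. In both cases $q > 0$.
Equations \eqref{eq:ode} and \eqref{eq:u} give
\[
  \dot W = W(1+q) \qquad\text{and}\qquad \dot q = q(n - W - nq),
\]
where the dot is the derivative with respect to $\log r$ or $\log\rho$,
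respectively. So $W$ runs monotonically through $(-\infty,0)$ in the first case
and through $(0,\infty)$ in the second. We regard $s = (1-q)/(1+q) \in (-1,1)$
as a function of $W$. Then
\begin{equation}\label{eq:s}
  \frac{\D s}{\D W} = \frac{(1-s^2)\big((1+s)W - 2ns\big)}{4W}
  \qquad\text{and}\qquad
  s = \frac{W}{2n+4} + O(W^2),
\end{equation}
the second formula being a consequence of \eqref{eq:taylor}. Moreover, the
derivatives of $\log r^2$ and of $\log (u')^2$ with respect to $\log|W|$ are
$1+s$ and $1-s$. The derivative of $\rho u' - u$ with respect to $W$ is
$(1-s)/2$. Since $r^2/|W|$ and $(u')^2/W$ tend to $1$ at $W = 0$, we obtain
\begin{equation}\label{eq:constants}
  \begin{split}
    \log R^2 &= \lim_{X \to \infty}
      \Big( \log X + \int_0^X s(-w) \frac{\D w}{w} \Big), \\
    \log \Lambda^2 &= \lim_{X \to \infty}
      \Big( \log X - \int_0^X s(w) \frac{\D w}{w} \Big), \qquad
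    A = \frac12 \int_0^\infty \big(1 - s(w)\big) \D w .
  \end{split}
\end{equation}
All three constants can thus be bounded from below by bounding $|s|$ from above.
We do this with the function
\begin{equation}\label{eq:p}
  p(s) = \frac{2}{1-s} \quad\text{for } -1 < s < 0,
  \qquad
  p(s) = \frac{16}{1 + 2\sqrt{1-s}} - \frac{17}{5} \quad\text{for } 0 < s < 1 .
\end{equation}

\begin{lemma}\label{lemma:comparison}
  We have
  \begin{gather*}
    \log \frac{R^2}{2} \geq \int_{-1}^0 \log\big(n + p(s)\big) \D s, \qquad
    \log (2\Lambda^2) \geq \int_0^1 \log\big(n + p(s)\big) \D s, \\
    A \geq \int_0^1 \frac{s \, (n + p(s))}{1+s} \D s .
  \end{gather*}
\end{lemma}

\begin{proof}
  For $s < 0$ we replace the numerator $2$ in \eqref{eq:p} by a slightly smaller
  number, and we let this number tend to $2$ at the end. Then both one-sided
  limits of $p$ at $0$ are less than $2$. We claim that
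  \begin{equation}\label{eq:subsolution}
    (1-s) \, p \, \Big( 1 + \frac{s(1+s) p'}{n+p} \Big) < 2
    \qquad\text{for } 0 < |s| < 1 .
  \end{equation}
  For $s < 0$ this holds because $(1-s)p < 2$ and $s(1+s)p' < 0$. For $s > 0$ we
  have $p > 0$ and $p' > 0$, so it is enough to treat $n = 10$. Put
  $\xi = \sqrt{1-s}$. Then $10 + p = (22.6 + 13.2\xi)/(1+2\xi)$, and the
  difference of the two sides of \eqref{eq:subsolution}, multiplied by
  $(1+2\xi)^2(22.6 + 13.2\xi)$, is exactly
  \[
    45.2 - 196\xi + 219.24\xi^2 + 128.24\xi^3 - 261.92\xi^4
    - 22.08\xi^5 + 108.8\xi^6 .
  \]
  In terms of $h = \xi - \frac12 \in [-\frac12,\frac12]$ this polynomial equals
  \[
    (2.68 + 1.96h)
    + h^2 \big( 93.12 - 178.8h + 90.88h^2 + 304.32h^3 + 108.8h^4 \big) .
  \]
  The first bracket is positive. The second one is at least $93.12 - 89.4$ for
  $h \geq 0$ and at least $93.12 - 38.04$ for $h \leq 0$. This proves
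  \eqref{eq:subsolution}.

  Now consider the increasing function $W_p(s) = 2s(n + p(s))/(1+s)$. We show
  that $|W| > |W_p(s(W))|$ whenever $s(W)$ has the sign of $W$. By the expansion
  in \eqref{eq:s} this is true for small $|W|$. At a first point of equality, on
  either side of $0$, the derivative of $W \mapsto W_p(s(W))$ would be at least
  $1$. But by \eqref{eq:s} this derivative is one half of the left hand side of
  \eqref{eq:subsolution}, a contradiction.

  Hence the expressions in \eqref{eq:constants} do not increase if $s$ is
  replaced by the inverse function of $W_p$, continued by the constant $1$
  beyond $W_p(1)$. After an integration by parts they then become
  \[
    \int_{-1}^0 \log |W_p(s)| \D s, \qquad
    \int_0^1 \log W_p(s) \D s \qquad\text{and}\qquad
    \frac12 \int_0^1 W_p(s) \D s .
  \]
  It remains to note that the integral of $\log(2|s|/(1+s))$ is $\log 2$ over
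  $(-1,0)$ and $-\log 2$ over $(0,1)$.
\end{proof}

\begin{proposition}\label{prop:constants}
  For every $n \geq 10$ we have $R\Lambda > n + 2.48$. For $n = 10$ we have
  \[
    R > 4.771, \qquad \Lambda > 2.617 \qquad\text{and}\qquad A > 4.446 .
  \]
\end{proposition}

\begin{proof}
  The integrals in Lemma~\ref{lemma:comparison} are elementary. Put
  \[
    J(k) = \int_0^1 2\xi \log(1 + k\xi) \D\xi
         = (1 - k^{-2}) \log(1+k) + k^{-1} - \tfrac12 .
  \]
  For $n = 10$ the three integrals are, in this order,
  \begin{align*}
    \tfrac{1}{10}(22\log 22 - 12\log 12) - 2\log 2 &= 2.43211\ldots, \\
    \log 22.6 + J(\tfrac{66}{113}) - J(2) &= 2.61769\ldots, \\
    6.6(1 - \log 2) + 16 \Big( 1 - \tfrac{3}{14}\log 3 + \tfrac17 \log 2
      - \tfrac{4\sqrt2}{7} \log(1+\sqrt2) \Big) &= 4.4467\ldots
  \end{align*}
  This gives the bounds for $n = 10$. In general the lemma says that $R\Lambda$
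  is at least the geometric mean of $n + p$ over $(-1,1)$. For $n = 10$ this
  mean is $12.489\ldots$. Since the geometric mean is superadditive, it is at
  least $(n - 10) + 12.489$ for $n \geq 10$.
\end{proof}

We now fix a height $b$ by
\begin{equation}\label{eq:b}
  b = n + 2.48 \quad\text{for } n \geq 11,
  \qquad
  b = \min\{ 4.771\Lambda, \ 12.69 \} \quad\text{for } n = 10 .
\end{equation}
Then $b < R\Lambda$. For $n = 10$ we moreover have
\begin{equation}\label{eq:gammab}
  12.485 < b \leq 12.69
  \qquad\text{and}\qquad
  \log\gamma \geq 50.801 - 20 \log b .
\end{equation}
Indeed, if $b = 4.771\Lambda$, the last inequality follows from
$\log\gamma = \log 10! + A - 20\log\Lambda$, since $\log 10! > 15.104$ and
$20 \log 4.771 > 31.251$. If $b = 12.69$, its right hand side is negative and
\eqref{eq:gamma} applies.

\section{A curve of constant phase}
\label{sec:curve}

The positive real axis is a curve on which $T$ increases from $0$ to $1$ as one
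comes in from infinity. It ends at the zero $z = 0$ of $\lambda$. In this
section we study the next curve with this property.

\subsection{The beginning of the curve}

\begin{lemma}\label{lemma:start}
  There is a smooth curve $z(t)$ in the strip $|\IM z| < b$, defined for small
  $t > 0$, with $T(z(t)) = t$. Along this curve, as $t \to 0$,
  \[
    \RE z \to +\infty, \qquad \IM z \to 2\pi, \qquad \lambda \to 1, \qquad
    \varepsilon \to 0 \qquad\text{and}\qquad \tau/t \to 1 .
  \]
\end{lemma}

\begin{proof}
  For real $x \to +\infty$ the values $T(x)$, $\tau(x)$ and $\varepsilon(x)$
  tend to $0$, and $\lambda(x)$ tends to $1$. Move vertically from a large $x$,
  by a distance of at most $b$. As long as $|\lambda| \leq 2$, equation
  \eqref{eq:tau} gives $|\tau'| \leq 3|\tau|$. Hence $|\tau| \leq \E^{3b}\tau(x)$
  and $|T| \leq T(x) + b\E^{3b}\tau(x)$. Thus $\lambda^n$, and by continuity
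  $\lambda$, stays close to $1$, so the bound $|\lambda| \leq 2$ persists. It
  follows that $T \to 0$, $\lambda \to 1$ and $\varepsilon \to 0$ as
  $\RE z \to +\infty$, uniformly for $|\IM z| \leq b$.

  Integrating $\tau$ along horizontal lines we find
  $T = \frac{\gamma}{m!} z^m \E^{-z}(1 + o(1))$. The branch of $\log T$ that is
  real on the real axis therefore has imaginary part $-\IM z + o(1)$ and
  derivative $-\tau/T = -1 + o(1)$. So for large $\RE z$ the equation
  $\IM\log T = -2\pi$ defines a smooth graph asymptotic to the line
  $\IM z = 2\pi$. On this graph $T$ is positive and tends monotonically to $0$,
  so it can be used as the parameter.
\end{proof}

Since $T' = -\tau$ does not vanish for $z \neq 0$, the curve can be continued as
long as it stays in the strip and away from the origin. For $t < 1$ we have
$\lambda = (1-t)^{1/n}$ on the curve, by continuity. Equation \eqref{eq:tau}
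gives
\begin{equation}\label{eq:curve}
  \frac{\D z}{\D t} = -\frac1\tau, \qquad
  \frac{\D\varepsilon}{\D t} = \frac{1-\lambda}{\tau}, \qquad
  \mu := \frac\tau t
  = \frac1t \int_0^t \Big( \lambda - \frac m z \Big) \D t' .
\end{equation}

\subsection{Estimates along the curve}

We write $z = x + \I y$ and $\theta = \arg z$. The constants needed below are as
follows:
\begin{equation}\label{eq:table}
  \begin{array}{c|ccccc}
    & \phi & a & a' & \delta & \delta' \\ \hline
    n = 10    & 0.6   & 0.1891 & 0.0873 & 0.134 & 0.078 \\
    n \geq 11 & \pi/2 & 0.2326 & 0.1163 & 0.168 & 0.113
  \end{array}
\end{equation}
Let $(0,t_1)$, with $t_1 \leq 1$, be the largest interval on which the curve
exists and satisfies
\begin{equation}\label{eq:admissible}
  x > 0, \qquad 0 < y < b \qquad\text{and}\qquad 0 < \arg\tau < \phi .
\end{equation}
This interval is not empty, because $\mu \to 1$ and $\IM(-m/z) > 0$ for small
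$t$.

\begin{lemma}\label{lemma:location}
  On $(0,t_1)$ the following holds:
  \begin{enumerate}
  \item[i.)] The function $x$ decreases and $y$ increases. Moreover, $y > 2\pi$,
    $y \geq m\theta + 2\pi - \phi$ and $\theta < 1$.
  \item[ii.)] If $n \geq 11$, then $\RE\mu \geq 4.3/n$. If $n = 10$, then
    $\RE\mu \geq 0.529$ and $\IM\mu \leq 0.353$.
  \item[iii.)] We have $0 \leq \RE\varepsilon \leq a\Li(t)$ and
    $0 \leq -\IM\varepsilon \leq a'\Li(t)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  As $\tau$ lies in the first quadrant, \eqref{eq:curve} gives the monotonicity
  of $x$ and $y$, and also $\RE\varepsilon \geq 0 \geq \IM\varepsilon$. Taking
  arguments in \eqref{eq:tau} yields
  \[
    \arg\tau = m\theta - y - \IM\varepsilon + 2\pi ,
  \]
  where the multiple of $2\pi$ is determined by the limit $t \to 0$. Hence
  $y \geq m\theta + 2\pi - \phi$. Together with $y < b$ this implies
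  $\theta < 1$, and even $\theta < \pi/4$ for $n = 10$.

  For the second part we use the formula for $\mu$ in \eqref{eq:curve}. The mean
  of $\lambda$ over $[0,t]$ is at least its mean $n/(n+1)$ over $[0,1]$.
  Furthermore,
  \[
    \RE\frac m z = \frac{m \sin 2\theta}{2y}
    \qquad\text{and}\qquad
    -\IM\frac m z = \frac{m \sin^2\theta}{y} .
  \]
  Let $n \geq 11$. Then $2y \geq m\sin 2\theta + 3\pi$, and so
  $\RE(m/z) \leq m/(m + 3\pi)$. It follows that
  \[
    n \RE\mu \geq \frac{3\pi n}{n - 1 + 3\pi} - 1 > 4.3 .
  \]
  Now let $n = 10$, so that $y \geq 5.68 + 9\theta$. The concave function
  $4.5\sin 2\theta - 3.42\theta$ attains its maximum where $\cos 2\theta = 0.38$.
  This maximum is $2.142\ldots$, which is less than $0.38 \cdot 5.68$. Thus
  $\RE(9/z) \leq 0.38$ and $\RE\mu \geq \frac{10}{11} - 0.38 > 0.529$. The
  function $9\sin^2\theta/(5.68 + 9\theta)$ increases on $[0,\pi/4]$ and is less
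  than $0.353$ at $\pi/4$. This bounds $\IM\mu$.

  The second part implies $\RE(1/\mu) \leq na$ and $-\IM(1/\mu) \leq na'$.
  Indeed, we always have $\RE(1/\mu) \leq 1/\RE\mu$ and
  $-\IM(1/\mu) \leq 1/(2\RE\mu)$, and for $n = 10$ we use the sharper bound
  \[
    -\IM\frac1\mu \leq \frac{0.353}{0.529^2 + 0.353^2} < 0.873 .
  \]
  Finally, $1 - \lambda \leq -\frac1n \log(1-t)$. Integrating
  $\D\varepsilon/\D t = (1-\lambda)/(t\mu)$ proves the third part.
\end{proof}

In particular the curve lies in $\mathcal R$. We can now compare it with the
incomplete gamma function. Put $F = \log\gamma + F_0$, with $F_0$ from
\eqref{eq:F0}.

\begin{proposition}\label{prop:F}
  For $0 < t < t_1$ we have
  \begin{equation}\label{eq:Fbounds}
    \RE F(z(t)) \leq \delta
    \qquad\text{and}\qquad
    \IM F(z(t)) \geq -2\pi - \delta' .
  \end{equation}
\end{proposition}

\begin{proof}
  The function $\E^F$ has derivative $-\frac{\gamma}{m!} z^m \E^{-z}$, which
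  equals $-\tau\E^\varepsilon$, and it tends to $0$ at the beginning of the
  curve. By \eqref{eq:curve} we get
  \[
    \E^{F(z(t))} = t \, E(t)
    \qquad\text{with}\qquad
    E(t) = \frac1t \int_0^t \E^{\varepsilon} \D t' .
  \]
  Let $\ell = \pi^2/6$. The mean of $\Li/\ell$ over $[0,t]$ is at most
  $1 - 1/\ell < 0.3921$. Lemma~\ref{lemma:location} and the convexity of the
  exponential function therefore give
  \[
    |E| \leq 1 + 0.3921(\E^{a\ell} - 1), \qquad
    |\IM E| \leq 0.3921 \, a'\ell \, \E^{a\ell}, \qquad
    \RE E \geq \cos(a'\ell) .
  \]
  For $n = 10$ this means $|E| < 1.1431$, $|\IM E| < 0.0769$ and
  $\RE E > 0.9897$. For $n \geq 11$ it means $|E| < 1.1828$, $|\IM E| < 0.1101$
  and $\RE E > 0.9817$. In both cases $\log|E| \leq \delta$ and
  $|\arg E| \leq \delta'$.

  As $t \to 0$ we have $E \to 1$ and $\IM F(z(t)) \to -2\pi$. By continuity
  $F(z(t)) = \log t + \log E(t) - 2\pi\I$, and the claim follows since $t < 1$.
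\end{proof}

\section{Proof of the main theorems}
\label{sec:proofs}

It remains to see that the inequalities \eqref{eq:Fbounds} keep the curve below
the line $\IM z = b$.

\subsection{A barrier}

\begin{proposition}\label{prop:barrier}
  No point $z \in \mathcal R$ with $\IM z = b$ satisfies both
  $\RE F(z) \leq \delta$ and $\IM F(z) \geq -2\pi - \delta'$.
\end{proposition}

\begin{proof}
  It suffices to find one point $z_* \in \mathcal R$ with $\IM z_* = b$ and
  \begin{equation}\label{eq:testpoint}
    \RE F(z_*) > \delta, \qquad \IM F(z_*) < -2\pi - \delta' .
  \end{equation}
  Indeed, by Corollary~\ref{cor:monotone} the first of these inequalities then
  holds to the left of $z_*$, and the second one holds to the right of $z_*$.
  Note that $2\pi + \delta' < 6.362$ for $n = 10$ and $2\pi + \delta' < 6.397$
  for $n \geq 11$. We distinguish three cases.

  \medskip\noindent
  \emph{The case $n \geq 12$.} Here $m \geq 11$ and $b = m + 3.48$. Let
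  $\theta = 0.734$ and $z_* = b(\cot\theta + \I)$. Then $z_* \in \mathcal R$ and
  $\RE z_* > m$, so Lemma~\ref{lemma:S} gives $\arg S(z_*) < 0$ and
  $|S(z_*)| \geq 1$. Hence
  \[
    \IM F(z_*) < m\theta - b = -0.266\,m - 3.48 \leq -6.406 .
  \]
  Using \eqref{eq:gamma} we also get
  \[
    \RE F(z_*) \geq \Psi(m)
    := m \log\frac{m + 3.48}{\sin\theta} - (m + 3.48)\cot\theta - \log m! .
  \]
  We have $\Psi(11) = 0.255\ldots > \delta$. Since
  $\cot\theta + \log\sin\theta < 0.708$, we have for $m \geq 11$
  \[
    \Psi(m+1) - \Psi(m)
    \geq m \log\Big(1 + \frac{1}{m + 3.48}\Big) - 0.708
    \geq \frac{m}{m + 4.48} - 0.708 > 0 .
  \]
  This proves \eqref{eq:testpoint}.

  \medskip
  For the other two cases we evaluate \eqref{eq:S} and \eqref{eq:F0} directly.
  All real and imaginary parts in the following table are correct to within
  $0.001$.
  \[
    \begin{array}{c|cc}
      & n = 10 & n = 11 \\ \hline
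      z_0         & 13.9 + 12.59\,\I   & 15 + 13.48\,\I \\
      m \log z_0  & 26.383 + 6.624\,\I & 30.041 + 7.321\,\I \\
      S(z_0)      & 1.301 - 0.587\,\I  & 1.303 - 0.622\,\I \\
      \log S(z_0) & 0.356 - 0.424\,\I  & 0.367 - 0.445\,\I \\
      \log m!     & 12.802             & 15.104 \\
      F_0(z_0)    & 0.036 - 6.390\,\I  & 0.303 - 6.605\,\I
    \end{array}
  \]

  \noindent
  \emph{The case $n = 11$.} Here $b = 13.48$. By the table and \eqref{eq:gamma}
  the point $z_* = z_0$ satisfies \eqref{eq:testpoint}.

  \medskip\noindent
  \emph{The case $n = 10$.} Put $\beta = b - 12.59$, so that $|\beta| \leq 0.105$
  by \eqref{eq:gammab}, and let
  \[
    z_* = z_0 + (-2.2 + \I)\beta .
  \]
  The segment from $z_0$ to $z_*$ has length at most $0.254$. It lies in
  $\mathcal R$, and on it $|z| \geq 18.4$ and $\RE z \geq 9$. So $|S| \geq 1$
  there by Lemma~\ref{lemma:S}, and
  \[
    |F_0''| = \frac{|S'|}{|S|^2}
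    \leq \frac{1}{18.4} \sum_{k \geq 1} k \Big( \frac{9}{18.4} \Big)^k < 0.11 .
  \]
  Taylor's formula now gives
  \[
    \Big| F_0(z_*) - F_0(z_0) - \frac{2.2 - \I}{S(z_0)} \, \beta \Big| < 0.004,
    \qquad\text{where}\quad
    \frac{2.2 - \I}{S(z_0)} = 1.694 - 0.004\,\I
  \]
  to within $0.001$. On the other hand, \eqref{eq:gammab} and the concavity of
  the logarithm imply
  \[
    \log\gamma \geq 50.801 - 20\log 12.59 - \frac{20}{12.59}\,\beta
    \geq 0.142 - \frac{20}{12.59}\,\beta ,
  \]
  with $20/12.59 = 1.588\ldots$. Adding up, we find
  \begin{align*}
    \RE F(z_*) &\geq 0.142 + 0.035 - 0.107\,|\beta| - 0.004 > 0.16, \\
    \IM F(z_*) &\leq -6.389 + 0.005\,|\beta| + 0.004 < -6.38 .
  \end{align*}
  So \eqref{eq:testpoint} holds in this case, too.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Main Theorem~\ref{main:ii}]
  Suppose that $f$ extends holomorphically to $\Sigma$, and consider the curve
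  from Section~\ref{sec:curve}. By Lemma~\ref{lemma:location} its imaginary part
  increases and is bounded by $b$, while its real part decreases and is bounded
  below by $2\pi\cot 1$. So $z(t)$ converges to a point $z_1$ as $t \to t_1$.
  The same lemma shows that $z_1 \in \mathcal R$. As $\IM z_1 \leq b < R\Lambda$,
  the functions $\lambda$, $T$ and $\tau$ are holomorphic at $z_1$.

  The inequalities \eqref{eq:Fbounds} hold at $z_1$ by continuity. Hence
  $\IM z_1 < b$ by Proposition~\ref{prop:barrier}. We also have
  $0 < \arg\tau(z_1) < \phi$. Indeed, $\IM\mu$ is the mean of a positive
  function by \eqref{eq:curve}, the real part of $\mu$ is bounded away from $0$,
  and for $n = 10$ we have $\arctan(0.353/0.529) < 0.6$. Thus all the strict
  inequalities \eqref{eq:admissible} hold at $z_1$.

  If $t_1 < 1$, the curve could therefore be continued beyond $t_1$ subject to
  \eqref{eq:admissible}, contrary to the choice of $t_1$. So $t_1 = 1$. But then
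  $T(z_1) = 1$, which means $\lambda(z_1) = 0$. Since $z_1 \neq 0$, this
  contradicts \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:i}]
  If $S_n$ contained some $c$, then $f$ would extend holomorphically to $\Sigma$
  by Proposition~\ref{prop:reduction}. For $n \geq 10$ this is excluded by Main
  Theorem~\ref{main:ii}.
\end{proof}

Positivity was used only to continue the kernel. The same argument therefore
rules out Berezin's quantization of $g_n$ for every value of Planck's constant
and every choice of measure.

\begin{corollary}
  Let $n \geq 10$ and $c > 0$. There is no function $K(z,w)$ on
  $\Omega_n \times \Omega_n$ that is holomorphic in $z$ and antiholomorphic in
  $w$ and satisfies $K(z,z) = \E^{c\varphi(z)}$. In particular, no Hilbert space
  of holomorphic functions on $\Omega_n$ has a reproducing kernel which equals a
  positive constant times $\E^{c\varphi}$ on the diagonal.
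\end{corollary}

\begin{proof}
  The function $r \mapsto K(re_1/2, \overline r e_1/2)$ would extend $\E^{cf}$
  to $\Sigma$. This contradicts the second part of
  Proposition~\ref{prop:reduction} and Main Theorem~\ref{main:ii}.
\end{proof}

\begin{remark}[The role of the dimension]
  The following rough numerical values are not proved here and are not used
  above. For $n = 10$ the curve appears to end at height about $12.4$, while
  $R\Lambda$ is about $12.5$. For $n = 9$ the corresponding numbers are about
  $11.9$ and $11.5$. This indicates that the singularity enters the tube exactly
  in dimension ten, which would explain why that case needs finer estimates than
  the others.
\end{remark}

\end{document}
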